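\documentclass{amsart}

\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\bfM}{\boldsymbol{M}}
\newcommand{\Hb}{H_{\mathrm b}}
\newcommand{\Cinftyc}{C^\infty_{\mathrm c}}

\title[Conormal distributions via the resolvent]{Topology of conormal distributions via the resolvent of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I$ be the space of distributions on a closed manifold $M$ that are conormal to a closed submanifold $L$, and let $I'$ be its strong dual. We give short proofs of the main results of \'Alvarez L\'opez, Kordyukov and Leichtnam about these spaces. Commuting tangent vector fields with the resolvent of the Laplacian, and integrating by parts once, we show that $I$ is an acyclic Montel LF-space and that $I\cap I'=C^\infty(M)$, in any codimension. In codimension one, the same integration by parts and Hardy's inequality give the topological exactness of the conormal sequence $0\to K\to I\to J\to0$ and of its transpose, together with the properties and descriptions of their terms. No symbols or pseudodifferential operators are used.
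\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s: intro}

Distributions conormal to a submanifold are a basic tool of microlocal analysis \cite[Section~18.2]{Hormander-III}. The study of the locally convex space they form was started by Melrose \cite[Chapters~4 and~6]{Melrose1996} and carried out by \'Alvarez L\'opez, Kordyukov and Leichtnam \cite{AKL}, who needed it for a trace formula for foliated flows \cite{AKL-trace}. Our purpose is to derive the main results of \cite{AKL} directly from the definitions.

Let $M$ be a closed manifold and $L\subset M$ a closed regular submanifold. The space $I^{(s)}=I^{(s)}(M,L)$ consists of the distributions that stay in the Sobolev space $H^s(M)$ when any number of vector fields tangent to $L$ are applied to them. The conormal distributions form the inductive limit $I=\bigcup_sI^{(s)}$. The dual-conormal distributions form the strong dual $I'$, once densities are identified with functions.

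We prove that the steps $I^{(s)}$ are totally reflexive Fr\'echet spaces, and that $I$ is barreled, ultrabornological, webbed, acyclic, Montel, complete, boundedly retractive and reflexive (Proposition~\ref{p: steps} and Theorem~\ref{t: I}). It follows that $I'$ is a complete Montel space and the projective limit of the duals of the steps, which are bornological and barreled (Corollary~\ref{c: I'}). We also prove that $I\cap I'=C^\infty(M)$ (Theorem~\ref{t: I cap I'}). This equality is \cite[Theorem~8.11]{AKL} in codimension one; here the codimension is arbitrary.

When $L$ has codimension one, let $K\subset I$ be the subspace of elements supported in $L$, and let $J$ be the space of extendible conormal distributions on the manifold obtained by cutting $M$ along $L$. We show that $K$ is a limit subspace of $I$, that $K$, $J$ and their duals have all the above topological properties, and that the sequences
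\[
0\to K\to I\to J\to0\;,\qquad0\to J'\to I'\to K'\to0
\]
are exact and consist of topological homomorphisms (Theorems~\ref{t: J}, \ref{t: conormal seq} and~\ref{t: dual seq}). The explicit descriptions of $J$, $K$, $J'$ and $K'$ are also obtained (Propositions~\ref{p: J} and~\ref{p: K}, and Corollary~\ref{c: K' J'}). Transverse orientability of $L$ is not assumed.

In \cite{AKL}, the properties of $I$ are transferred from symbol spaces by a partial Fourier transform. The results in codimension one are deduced from a parallel theory on manifolds with boundary, which uses Melrose's partial extension maps and bounded geometry. In particular, $I\cap I'=C^\infty(M)$ is obtained from its boundary version \cite[Proposition~18.3.24]{Hormander-III}, \cite[Theorem~4.6.1]{Melrose1996} by ruling out jumps across $L$. None of these results is used below. Instead, we observe that the resolvent $(\lambda+\Delta)^{-1}$ maps $I^{(s)}$ to $I^{(s+2)}$ uniformly in $\lambda\ge1$ (Lemma~\ref{l: resolvent}). Acyclicity then comes from one integration by parts, and $I\cap I'=C^\infty(M)$ comes from pairing $u$ with a regularization of $(1+\Delta)^m\bar u$. These proofs are complete by the end of Section~\ref{s: dual}.

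The ingredients are classical. Our commutator argument is the usual proof that pseudodifferential operators preserve conormality \cite[Theorem~18.2.7]{Hormander-III}, with a parameter added, and the regularization is Yosida's. The inequality of Lemma~\ref{l: interpolation} is of Landau--Kolmogorov type. Debrouwere and Vindas \cite[Section~3]{DV} used inequalities of this type to prove the completeness of weighted LF-spaces of smooth functions on $\R^n$, and their argument is the closest precedent we know for our treatment of acyclicity. The substitution $x=\pm e^t$ of Section~\ref{s: seq} is standard in Melrose's b-calculus. As in \cite{AKL}, we rely on the general theory of LF-spaces of Palamodov, Retakh and Wengenroth \cite{Wengenroth}.

The auxiliary results of \cite{AKL} on symbol spaces, manifolds with boundary, non-compact manifolds and functoriality are not revisited. References to \cite{AKL} follow the numbering of its arXiv version.

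\section{Preliminaries}\label{s: prelim}

\subsection{Topological vector spaces}\label{ss: TVS}

All spaces are locally convex and Hausdorff, and duals carry the strong topology. An LF-space is the union $X=\bigcup_mX_m$ of Fr\'echet spaces $X_0\subset X_1\subset\cdots$ with continuous inclusions, equipped with the locally convex inductive topology. Besides textbook duality theory \cite[Chapter~IV]{Schaefer}, we use the following general facts.
\begin{enumerate}[(F1)]
\item LF-spaces are barreled, ultrabornological and webbed \cite[Chapters~13 and~14]{NB}.
\item $X$ is \emph{acyclic} if and only if there is an increasing sequence of absolutely convex $0$-neighborhoods $U_m\subset X_m$ such that, for each $m$, all $X_k$ with $k$ large induce the same topology on $U_m$. In this case $X$ is complete and \emph{boundedly retractive}: every bounded set is contained and bounded in a step that induces on it the same topology as $X$ \cite[Theorem~6.1, Proposition~6.4 and Corollary~6.5]{Wengenroth}.
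\item Let $Y\subset X$ be a closed subspace and $Y_m=Y\cap X_m$. If $\bigcup_mX_m/Y_m$ is acyclic, then $Y$ is a \emph{limit subspace}: its topology is the inductive topology of $\bigcup_mY_m$ \cite[p.~110]{Wengenroth}.
\item A closed subspace of a countable product of Hilbert spaces is a \emph{totally reflexive} Fr\'echet space, meaning that all its Hausdorff quotients are reflexive \cite[Theorem~4]{Valdivia}. The dual of a reflexive Fr\'echet space is bornological and barreled \cite[IV.6.6]{Schaefer}.
\end{enumerate}

The next criterion will be applied to $I$, $J$ and $K$.

\begin{prop}\label{p: criterion}
Let $X=\bigcup_mX_m$ be an LF-space with the following properties.
\begin{enumerate}[{\rm(A)}]
\item Bounded subsets of $X_m$ are relatively compact in $X_{m+1}$.
\item There are continuous seminorms $p_m$ on $X_m$, with $p_{m+1}\le p_m$, such that, for all $m\ge0$ and $d\ge1$, the topology of $X_{m+d}$ is defined by seminorms $p$ satisfying
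\[
p(u)^2\le p_m(u)\,q(u)\quad(u\in X_m)
\]
for some continuous seminorm $q$ on $X_{m+2d}$, depending on $p$.
\end{enumerate}
Then $X$ is barreled, ultrabornological, webbed, acyclic, Montel, complete, boundedly retractive and reflexive. Moreover $X'$ is a complete Montel space and $X'\equiv\varprojlim X_m'$.
\end{prop}

\begin{proof}
Let $U_m=\{\,u\in X_m\mid p_m(u)\le1\,\}$. For $u,v\in U_m$ we have $p(u-v)^2\le2q(u-v)$, so $X_{m+d}$ and $X_{m+2d}$ induce the same topology on $U_m$. Taking $d=1,2,4,\dots$, we see that all $X_k$ with $k>m$ induce the same topology on $U_m$. Thus (F1) and (F2) apply. A bounded subset of $X$ is bounded in some step, hence relatively compact by (A). So $X$ is Montel, and therefore reflexive with a Montel dual. The dual is complete because $X$ is bornological. Finally, the algebraic identity $X'\equiv\varprojlim X'_m$ is topological because the bounded subsets of $X$ are those of its steps.
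\end{proof}

\subsection{Sobolev spaces}\label{ss: Sobolev}

Fix a Riemannian metric on the closed $n$-manifold $M$, and use it to identify densities with functions. Write $\langle u,v\rangle$ for the bilinear pairing that extends $\int_Muv$, and $(u,v)=\langle u,\bar v\rangle$. Let $\Delta\ge0$ be the Laplacian, with a real orthonormal basis of eigenfunctions $e_j$ and eigenvalues $\mu_j$. The norm of $H^s=H^s(M)$ is given by
\[
\|u\|_s^2=\sum_j(1+\mu_j)^s|\langle u,e_j\rangle|^2\;.
\]
Recall that any $D\in\Diff^m(M)$ is bounded from $H^s$ to $H^{s-m}$, that the inclusion $H^s\subset H^{s-1}$ is compact (Rellich), and that $\bigcap_sH^s=C^\infty(M)$.

We only treat scalar distributions. Since every vector bundle is a direct summand of a trivial one, the spaces and maps defined with sections are direct summands of finite powers of the scalar ones, and the results carry over.

\subsection{Differential operators tangent to a submanifold}\label{ss: words}

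Let $\Diff(M,L)$ be the algebra generated by $C^\infty(M)$ and the vector fields tangent to $L$. It is closed under formal adjoints $P\mapsto P^*$. By compactness, finitely many real vector fields $V_1,\dots,V_r$ generate the $C^\infty(M)$-module of vector fields tangent to $L$. A \emph{word} of length $|P|=k\ge0$ is a product $P=V_{i_1}\cdots V_{i_k}$. The words span $\Diff(M,L)$ as a left $C^\infty(M)$-module.

Commutation with a vector field preserves $\Diff^m(M)$. So, by induction on $|P|$, for every word $P$ and $D\in\Diff^m(M)$,
\begin{equation}\label{commutation}
PD=DP+\sum_{|Q|<|P|}D_QQ\;,\qquad D_Q\in\Diff^m(M)\;,
\end{equation}
where $Q$ runs over words.

\section{Conormal distributions}\label{s: conormal}

\subsection{The Sobolev order filtration}\label{ss: filtration}

For $s\in\R$, let
\[
I^{(s)}=\{\,u\in C^{-\infty}(M)\mid\Diff(M,L)\,u\subset H^s\,\}\;,
\]
with the topology given by the norms $\|u\|_{s,k}=\sum_{|P|\le k}\|Pu\|_s$ ($k\in\N_0$), where $P$ runs over words. The inductive limit $I=\bigcup_sI^{(s)}$ is continuously included in $C^{-\infty}(M)$, so it is Hausdorff. It is also the inductive limit of the cofinal sequence $I^{(-m)}$ ($m\in\N_0$).

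\begin{prop}\label{p: steps}
$I^{(s)}$ is a totally reflexive Fr\'echet space, and its bounded subsets are relatively compact in $I^{(s-1)}$.
\end{prop}

\begin{proof}
The map $u\mapsto(Pu)_P$ embeds $I^{(s)}$ in $\prod_PH^s$. The image is closed because every $P$ is continuous on distributions, so (F4) applies. By Rellich's theorem, a bounded subset of $I^{(s)}$ is mapped into a product of compact subsets of $H^{s-1}$. This product is compact, and $I^{(s-1)}$ is closed in $\prod_PH^{s-1}$.
\end{proof}

\subsection{Action of the resolvent}\label{ss: resolvent}

For $\lambda\ge1$, let
\[
G_\lambda=(\lambda+\Delta)^{-1}\;,\qquad S_\lambda=\lambda G_\lambda=1-\Delta G_\lambda\;.
\]

\begin{lem}\label{l: resolvent}
Any $D\in\Diff^m(M)$ maps $I^{(s)}$ continuously to $I^{(s-m)}$. The operators $G_\lambda$ map $I^{(s)}$ equicontinuously to $I^{(s+2)}$, and $G_\lambda u\to0$ in $I^{(s+2)}$ as $\lambda\to\infty$, for all $u\in I^{(s)}$.
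\end{lem}

\begin{proof}
The first assertion follows from~\eqref{commutation}. The eigenfunction expansion shows that the operators $G_\lambda:H^s\to H^{s+2}$ have norm at most $1$ and tend strongly to $0$. Take $D=\Delta$ in~\eqref{commutation}, add $\lambda P$ to both sides, and multiply by $G_\lambda$ on the left and on the right. This gives
\[
PG_\lambda=G_\lambda P-\sum_{|Q|<|P|}G_\lambda D_QQG_\lambda\;,
\]
where the operators $D_Q\in\Diff^2(M)$ do not depend on $\lambda$. Hence the operators $G_\lambda D_Q$ are uniformly bounded on $H^{s+2}$. By induction on $k$, for $u\in I^{(s)}$,
\[
\|G_\lambda u\|_{s+2,k}\le C_{s,k}\sum_{|P|\le k}\|G_\lambda Pu\|_{s+2}\;,
\]
with $C_{s,k}$ independent of $\lambda$. The right-hand side is at most $C_{s,k}\|u\|_{s,k}$ and tends to $0$.
\end{proof}

\begin{cor}\label{c: density}
For $u\in I^{(s)}$ and $N\in\N$, we have $S_\lambda^Nu\to u$ in $I^{(s)}$ as $\lambda\to\infty$. If $2N\ge k$, the partial sums of the eigenfunction expansion of $S_\lambda^Nu$ converge to it in the norm $\|{\cdot}\|_{s,k}$. In particular, $C^\infty(M)$ is dense in every $I^{(s)}$ and in $I$.
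\end{cor}

\begin{proof}
By Lemma~\ref{l: resolvent}, the operators $S_\lambda=1-\Delta G_\lambda$ are equicontinuous on $I^{(s)}$ and converge pointwise to $1$. So their $N$th powers also converge pointwise to $1$. The second assertion holds because $S_\lambda^Nu\in H^{s+2N}$ and $\|{\cdot}\|_{s,k}\le C\|{\cdot}\|_{s+k}$.
\end{proof}

\subsection{An interpolation inequality}\label{ss: interpolation}

\begin{lem}\label{l: interpolation}
For $m\in\N_0$, $d\in\N$ and any word $P$, the operator $A=P^*G_1^{m+d}P$ maps $I^{(-m-2d)}$ continuously to $H^m$, and
\[
\|Pu\|_{-m-d}^2\le\|u\|_{-m}\,\|Au\|_m\quad(u\in I^{(-m)})\;.
\]
\end{lem}

\begin{proof}
The operators $P$ and $P^*$ act continuously on every $I^{(s)}$, and $G_1^{m+d}$ maps $I^{(-m-2d)}$ continuously to $I^{(m)}$ by Lemma~\ref{l: resolvent}. For smooth $u$,
\[
\|Pu\|_{-m-d}^2=(G_1^{m+d}Pu,Pu)=(Au,u)\le\|u\|_{-m}\,\|Au\|_m\;.
\]
Both ends are continuous on $I^{(-m)}$, where $C^\infty(M)$ is dense by Corollary~\ref{c: density}.
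\end{proof}

\begin{thm}\label{t: I}
The LF-space $I$ is barreled, ultrabornological, webbed, acyclic, Montel, complete, boundedly retractive and reflexive.
\end{thm}

\begin{proof}
Apply Proposition~\ref{p: criterion} with $X_m=I^{(-m)}$ and $p_m=\|{\cdot}\|_{-m}$. Condition (A) is given by Proposition~\ref{p: steps}, and condition (B) by Lemma~\ref{l: interpolation}.
\end{proof}

\begin{rem}
We have shown that the topologies of the larger steps agree on a $0$-neighborhood of a given step. In \cite[Corollaries~3.4 and~4.5]{AKL}, acyclicity is deduced from their agreement on a whole step, first stated for symbol spaces. That intermediate statement is too strong. If $0\ne\phi\in\Cinftyc(1,2)$ and $m'<b<m''$, the functions $j^b\phi(\xi/j)$ ($j\in\N$) belong to every symbol space $S^m(\R)$, tend to $0$ in $S^{m''}(\R)$, and are unbounded in $S^{m'}(\R)$. By Theorem~\ref{t: I}, the conclusions about $I$ are not affected.
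\end{rem}

\section{Dual-conormal distributions}\label{s: dual}

\subsection{The space $I'$}

Let $I'$ be the dual of $I$, and $I^{\prime\,(s)}$ the dual of $I^{(-s)}$. Proposition~\ref{p: criterion}, applied as in Theorem~\ref{t: I}, and (F4) give the following.

\begin{cor}\label{c: I'}
$I'$ is a complete Montel space, every $I^{\prime\,(s)}$ is bornological and barreled, and $I'\equiv\varprojlim I^{\prime\,(s)}$.
\end{cor}

The inclusions $C^\infty(M)\subset I\subset C^{-\infty}(M)$ are continuous and dense (Corollary~\ref{c: density}). Their transposes are continuous inclusions $C^\infty(M)\subset I'\subset C^{-\infty}(M)$.

\subsection{$I$ vs $I'$}

\begin{thm}\label{t: I cap I'}
$I\cap I'=C^\infty(M)$, whatever the codimension of $L$.
\end{thm}

\begin{proof}
Let $u\in I\cap I'$ and $m\in\N$. By Lemma~\ref{l: resolvent}, $v=(1+\Delta)^m\bar u$ belongs to some $I^{(s)}$. Since $u\in I'$, there are $C$ and $k$ such that
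\[
|\langle u,\phi\rangle|\le C\|\phi\|_{s,k}\quad(\phi\in C^\infty(M))\;.
\]
Fix $N\in\N$ with $2N\ge k$, and let $\phi$ run over the partial sums of the eigenfunction expansion of $S_\lambda^Nv$. By Corollary~\ref{c: density},
\[
\sum_j\Big(\frac{\lambda}{\lambda+\mu_j}\Big)^N(1+\mu_j)^m|\langle u,e_j\rangle|^2\le C\|S_\lambda^Nv\|_{s,k}\;.
\]
Letting $\lambda\to\infty$, monotone convergence and the same corollary give $\|u\|_m^2\le C\|v\|_{s,k}<\infty$. Since $m$ is arbitrary, $u$ is smooth.
\end{proof}

\section{Conormal sequence}\label{s: seq}

\subsection{The space $J$}\label{ss: J}

From now on $L$ has codimension one, and $R$ denotes restriction to $M\setminus L$. Cover $L$ by charts $(x,y)\in(-\epsilon,\epsilon)\times W$ given by the normal exponential map, where $x$ is a signed distance to $L$ and $y$ is a chart of $L$. In these charts, $\Diff(M,L)$ is generated by the functions and the commuting vector fields $x\partial_x$ and $\partial_{y^i}$. Choose $\rho:M\to[0,1]$, smooth and positive on $M\setminus L$, and equal to $|x|$ in these charts. Every $V_i\rho/\rho$ extends smoothly to $M$. Hence, as operators on $M\setminus L$,
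\begin{equation}\label{conjugation}
\rho^a\Diff(M,L)=\Diff(M,L)\,\rho^a\quad(a\in\R)\;.
\end{equation}

Cutting $M$ along $L$ gives a compact manifold with boundary $\bfM$, whose interior is $M\setminus L$. Its extendible Sobolev space $H^s(\bfM)$ consists of the restrictions to $M\setminus L$ of the $H^s$ distributions on the double of $\bfM$, with the quotient Hilbert topology. Rellich's theorem passes to these quotients. On a closed manifold, $H^{-m}=\Diff^m\cdot L^2$ for $m\in\N_0$, where finite sums are understood. Therefore
\begin{equation}\label{H^-m}
H^{-m}(\bfM)=R\big(\Diff^m(M)\,L^2(M)\big)=R(H^{-m})\;.
\end{equation}
Following \cite[Section~7.7]{AKL}, let
\[
J^{(s)}=\{\,u\in C^{-\infty}(M\setminus L)\mid\Diff(M,L)\,u\subset H^s(\bfM)\,\}\;,\qquad J=\bigcup_sJ^{(s)}\;,
\]
topologized in the same way as $I^{(s)}$ and $I$. Proposition~\ref{p: steps} holds for $J^{(s)}$ with the same proof. The elements of $J$ are smooth on $M\setminus L$, where the $V_i$ span the tangent spaces.

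We write $\Hb^\infty=J^{(0)}$. By~\eqref{conjugation}, the Fr\'echet space $\rho^{-m}\Hb^\infty$ is defined by the seminorms $\|\rho^mPu\|_0$, for words $P$.

\subsection{A description of $J$}

\begin{lem}\label{l: cutoff}
$\Cinftyc(M\setminus L)$ is dense in $\Hb^\infty$, and $R:I^{(0)}\to\Hb^\infty$ is an isomorphism.
\end{lem}

\begin{proof}
Take $\chi\in C^\infty(\R)$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and let $\chi_j=\chi(j\rho)$. We have $V_i(f(j\rho))=(V_i\rho/\rho)\,j\rho f'(j\rho)$ for any smooth $f$. So, for every word $P$ with $|P|\ge1$, the functions $P\chi_j$ are uniformly bounded and supported in $\{\rho\le2/j\}$. By the Leibniz rule and dominated convergence, $\chi_ju\to u$ in $\Hb^\infty$ for all $u\in\Hb^\infty$. The map $R$ preserves the seminorms $\|P\,{\cdot}\|_0$, so it is an embedding with closed image. This image contains $\Cinftyc(M\setminus L)$.
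\end{proof}

\begin{prop}\label{p: J}
For all $m\in\N_0$,
\[
R(I^{(-m)})=J^{(-m)}=\rho^{-m}\Hb^\infty\;.
\]
The second equality is topological, and $R:I^{(-m)}\to J^{(-m)}$ is continuous and open. In particular, $J\equiv\bigcup_m\rho^{-m}\Hb^\infty$.
\end{prop}

\begin{proof}
It is enough to prove the equalities of sets, by the closed graph and open mapping theorems. We have $R(I^{(-m)})\subset J^{(-m)}$ by~\eqref{H^-m}, so two inclusions remain. The three spaces are $C^\infty(M)$-modules of smooth functions on $M\setminus L$, and they contain $\Cinftyc(M\setminus L)$. By a partition of unity, we may therefore consider only functions $u$ that vanish outside a compact subset $[-a,a]\times Z$ of one of our charts. For them, the words can be replaced with the operators $P=(x\partial_x)^l\partial_y^\alpha$.

Let $u\in J^{(-m)}$. By~\eqref{H^-m}, on $\{x\ne0\}$ every $Pu$ is a finite sum of terms $\partial_x^j\partial_y^\beta f$, with $j+|\beta|\le m$ and $f\in L^2(\R^n)$ compactly supported. On either side of $L$, substitute $x=\pm e^t$. Then $x\partial_x=\partial_t$, and multiplication by $|x|^{1/2}$ is an isometry from $L^2(dx\,dy)$ onto $L^2(dt\,dy)$. Moreover
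\[
|x|^{m+1/2}\partial_x^j\partial_y^\beta f=c(\partial_t)\,\partial_y^\beta\big(|x|^{m-j+1/2}f\big)
\]
for a polynomial $c$ of degree $j$. So every $|x|^{m+1/2}Pu$ belongs to $H^{-m}(\R^n)$ in the variables $(t,y)$. Thus all $(t,y)$-derivatives of $|x|^{m+1/2}u$ belong to $H^{-m}(\R^n)$, and hence all of them belong to $L^2(\R^n)$. This means that $u\in\rho^{-m}\Hb^\infty$.

We prove $\rho^{-m}\Hb^\infty\subset R(I^{(-m)})$ by induction on $m$. The case $m=0$ is Lemma~\ref{l: cutoff}. For $m\ge1$ and $u\in\rho^{-m}\Hb^\infty$, let
\[
Tu(x,y)=\int_1^\infty u(\tau x,y)\,d\tau\quad(x\ne0)\;,
\]
which also vanishes outside $[-a,a]\times Z$. The operator $T$ commutes with every $P$. Minkowski's inequality in $L^2(dx\,dy)$ gives Hardy's inequality,
\[
\big\||x|^mPTu\big\|_{L^2}\le\int_1^\infty\tau^{-m-1/2}\,d\tau\;\big\||x|^mPu\big\|_{L^2}<\infty\;.
\]
So $g=-xTu$ belongs to $\rho^{1-m}\Hb^\infty$. Since $g(x,y)=-\int_x^{\pm\infty}u(\sigma,y)\,d\sigma$ for $\pm x>0$, we have $\partial_xg=u$. By induction, $g=Rh$ for some $h\in I^{(1-m)}$. Take $D\in\Diff^1(M)$ equal to $\partial_x$ near $[-a,a]\times Z$. Then $u=R(Dh)$, and $Dh\in I^{(-m)}$ by Lemma~\ref{l: resolvent}.
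\end{proof}

\begin{thm}\label{t: J}
$J$ satisfies the conclusions of Proposition~\ref{p: criterion}.
\end{thm}

\begin{proof}
Take $X_m=J^{(-m)}=\rho^{-m}\Hb^\infty$ and $p_m(u)=\|\rho^mu\|_0$. Condition (A) was noted in Section~\ref{ss: J}. Given a word $P$, we can write $P^*\rho^{2m+2d}P=\rho^{2m+2d}B$ with $B\in\Diff(M,L)$, by~\eqref{conjugation}. For $u\in\Cinftyc(M\setminus L)$,
\[
\|\rho^{m+d}Pu\|_0^2=(\rho^{2m+2d}Bu,u)\le\|\rho^mu\|_0\,\|\rho^{m+2d}Bu\|_0\;.
\]
This inequality extends to all $u\in X_m$ by Lemma~\ref{l: cutoff}, which proves (B).
\end{proof}

\subsection{The conormal sequence}

Let $K\subset I$ and $K^{(s)}\subset I^{(s)}$ be the closed subspaces of elements supported in $L$; they are the kernels of $R$. Every $K^{(s)}$ is a totally reflexive Fr\'echet space by (F4).

\begin{thm}\label{t: conormal seq}
The sequence $0\to K\xrightarrow{\iota}I\xrightarrow{R}J\to0$ is exact and consists of topological homomorphisms. Moreover $K$ is a limit subspace of $I$ and satisfies the conclusions of Proposition~\ref{p: criterion}.
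\end{thm}

\begin{proof}
By Proposition~\ref{p: J}, $R$ induces isomorphisms $I^{(-m)}/K^{(-m)}\cong J^{(-m)}$. So $R:I\to J$ is continuous and onto. It is open because the image of an absolutely convex $0$-neighborhood meets every $J^{(-m)}$ in a $0$-neighborhood. Since $J$ is acyclic, $K$ is a limit subspace by (F3). Finally, conditions (A) and (B) pass from the spaces $I^{(-m)}$ to their closed subspaces $K^{(-m)}$.
\end{proof}

\subsection{A description of $K$}

Let $o$ be the orientation line bundle of the normal bundle of $L$, which is trivial if $L$ is transversely oriented. For a section $v$ of $o^{\otimes j}$, the local expression $\delta^{(j)}(x)\,v(y)$ does not depend on the sign chosen for $x$. So it defines a distribution on $M$.

\begin{prop}\label{p: K}
The map $(v_j)\mapsto\sum_j\delta^{(j)}(x)\,v_j(y)$ defines topological isomorphisms
\[
\bigoplus_{0\le j<-s-1/2}C^\infty(L;o^{\otimes j})\cong K^{(s)}\;,\qquad\bigoplus_{j=0}^\infty C^\infty(L;o^{\otimes j})\cong K\;.
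\]
\end{prop}

\begin{proof}
Using a partition of unity of $L$, we work with compact supports in one chart. There, a distribution supported in $L$ is a finite sum $u=\sum_j\delta^{(j)}(x)\,v_j(y)$, for unique distributions $v_j$ \cite[Theorem~2.3.5]{Hormander-I}. Its Fourier transform is $\hat u(\xi,\eta)=\sum_j(i\xi)^j\hat v_j(\eta)$. If $u\in K^{(s)}$, then
\[
\iint(1+|\eta|^2)^k(1+\xi^2+|\eta|^2)^s\,|\hat u(\xi,\eta)|^2\,d\xi\,d\eta<\infty\quad(k\in\N_0)\;.
\]
Integrability in $\xi$ for almost every $\eta$ forces $v_j=0$ for $j\ge-s-1/2$. Integration over $|\xi|\le1$ shows that the remaining $v_j$ are smooth, because all norms on polynomials of bounded degree are equivalent.

Conversely, if $j<-s-1/2$, then $v\mapsto\delta^{(j)}(x)\,v(y)$ is bounded from $L^2$ to $H^s$. Since $x\partial_x\delta^{(j)}=-(j+1)\delta^{(j)}$, it maps smooth sections continuously to $K^{(s)}$. So the first map is a continuous bijection of Fr\'echet spaces, hence an isomorphism. The second isomorphism follows because $K$ is a limit subspace.
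\end{proof}

\section{Dual-conormal sequence}\label{s: dual seq}

\subsection{The spaces $K'$ and $J'$}

Let $K^{\prime\,(s)}$, $J^{\prime\,(s)}$ and $\Hb^{-\infty}$ be the duals of $K^{(-s)}$, $J^{(-s)}$ and $\Hb^\infty$. They are bornological and barreled by (F4). By Lemma~\ref{l: cutoff} and Proposition~\ref{p: J}, $\Hb^{-\infty}$ is a space of distributions on $M\setminus L$, and $J^{\prime\,(m)}\equiv\rho^m\Hb^{-\infty}$ for $m\in\N_0$. Thus Theorems~\ref{t: J} and~\ref{t: conormal seq} and Proposition~\ref{p: K} have the following consequence.

\begin{cor}\label{c: K' J'}
$K'$ and $J'$ are complete Montel spaces, and
\[
K'\equiv\varprojlim K^{\prime\,(s)}\cong\prod_{j=0}^\infty C^{-\infty}(L;o^{\otimes j})\;,\qquad
J'\equiv\varprojlim J^{\prime\,(s)}\equiv\bigcap_m\rho^m\Hb^{-\infty}\;.
\]
\end{cor}

\subsection{Exactness}

\begin{thm}\label{t: dual seq}
The sequence $0\to J'\xrightarrow{R^t}I'\xrightarrow{\iota^t}K'\to0$ is exact and consists of topological homomorphisms.
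\end{thm}

\begin{proof}
The maps are continuous, and the sequence is algebraically exact by Theorem~\ref{t: conormal seq} and the Hahn--Banach theorem.

A bounded set $B\subset J$ is relatively compact in some $J^{(-m)}$. Compact sets lift along continuous linear surjections of Fr\'echet spaces, so $B\subset R(A)$ for some compact $A\subset I^{(-m)}$. Then $\sup_B|f|\le\sup_A|R^tf|$ for all $f\in J'$, which shows that $R^t$ is an embedding.

The kernel of $\iota^t$ is the annihilator $K^\perp$. The quotient $I'/K^\perp$ is barreled because $I'$ is, and its dual is $K^{\perp\perp}=K$ because $I$ is reflexive and $K$ is closed. A barreled space has the topology of uniform convergence on the weak-$*$ bounded subsets of its dual. Here these are the weakly bounded subsets of $K$, that is, its bounded subsets. Hence $\iota^t$ induces a topological isomorphism $I'/K^\perp\cong K'$.
\end{proof}

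\end{document}
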